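\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\spnewtheorem{numclaim}[theorem]{Claim}{\bfseries}{\itshape}
\spnewtheorem{observation}[theorem]{Observation}{\bfseries}{\itshape}
\newcommand{\calT}{{\cal T}}
\newcommand{\calC}{{\cal C}}
\newcommand{\ff}{\mathrm{ff}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Optimal Firefighter Bounds for Minor-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A fire starts at a random vertex of a graph and spreads along its edges, while $f$ firefighters protect $f$ vertices per round. The \emph{firefighter number} of a graph class is the least $f$ for which they save, in expectation, a constant fraction of every graph in the class. For $K_h$-minor-free graphs it was known to lie between $h-2$ and $O(h\sqrt{\log h})$. We show that it is exactly $h-2$ for all $h\geq 3$. More generally, if $K_{s+1,t}$ is excluded as a minor, then $s$ firefighters in the first round and four in each later round are enough. With nine in each later round, only $O(n^{15/16})$ of the $n$ vertices burn in expectation; as far as we know, no constant number of firefighters was known to save almost all vertices even in planar graphs. In both results the number $s$ is best possible.
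\end{abstract}

\section{Introduction}

The \emph{firefighter problem} of Hartnell~\cite{Har95} models the containment of something that spreads through a network. A fire breaks out at one vertex. In each round, $f$ firefighters permanently protect up to $f$ vertices that are not burning, and then the fire spreads to all unprotected neighbours of burning vertices. Cai and Wang~\cite{CW09} introduced the \emph{surviving rate} $\rho_f(G)$, the expected fraction of vertices that can be saved when the starting vertex is uniformly random. (Section~\ref{sec:definitions} has the formal definitions.) Two questions about it have received particular attention.

The first asks how many firefighters save a constant fraction. The least $f$ such that $\rho_f$ is bounded away from $0$ on a class $\calC$ is its \emph{firefighter number} $\ff(\calC)$~\cite{EHMS13}. Cai and Wang asked for its value on planar graphs. The upper bound went from five~\cite{WFW10} to four~\cite{EHMS13,KWZ12} to three~\cite{Gor15}, and Esperet et al.~\cite{EHMS13} conjectured that the answer is two. Much less is known for larger minor-closed classes. Esperet et al.\ noted that the firefighter number is finite for every proper minor-closed class, since $2d-1$ firefighters suffice in $d$-degenerate graphs~\cite{WFW10}. Pra{\l}at~\cite{Pra13} later found, for each $f$, the exact threshold on the average degree below which $f$ firefighters suffice. For $K_h$-minor-free graphs both results give $O(h\sqrt{\log h})$. Density alone cannot give more, because this is the order of the largest average degree of such graphs~\cite{Kos84,Tho84}.

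The second question asks how many firefighters save almost everything. Cai et al.~\cite{CCVZ10} showed that $\rho_f(G)=1-o(1)$ if $G$ has treewidth at most $f$. We do not know of such a result for any minor-closed class of unbounded treewidth.

Both questions have the same simple obstruction, which is well known for $s=2$. We write $\rho_{s,f}$ for the surviving rate with $s$ firefighters in the first round and $f$ in each later round.

\begin{observation}\label{obs:lower}
For fixed $s,f\geq 1$ we have $\rho_{s-1,f}(K_{s,t})=O(1/t)$.
\end{observation}
\begin{proof}
The fire starts on the side of size $t$ with probability $1-O(1/t)$. Then some vertex of the other side burns in the first round, and all its unprotected neighbours burn in the second. At most $2s+f$ vertices survive.
\qed\end{proof}

The graph $K_{h-2,t}$ has no $K_h$-minor, so $K_h$-minor-free graphs need $h-2$ firefighters. This is enough for $h\leq 4$ by the result on treewidth. To our knowledge, the question of Cai and Wang was open for $K_h$-minor-free graphs for every $h\geq 5$. We answer it for all $h$:

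\begin{enumerate}
\item[] {\bf C1.} For every $h\geq 3$, the firefighter number of the $K_h$-minor-free graphs is exactly $h-2$ (Section~\ref{sec:tight}).
\end{enumerate}

For $h=5$ this extends Gordinowicz's bound of three~\cite{Gor15} from planar graphs to a class on which three is optimal. For $h\geq 6$ it follows from a more general statement. Let $\sigma(\calC)$ be the largest $s$ such that $\calC$ contains $K_{s,t}$ for all $t$.

\begin{enumerate}
\item[] {\bf C2.} Every $K_{s+1,t}$-minor-free graph $G$ has $\rho_{s,4}(G)\geq c$, where $c>0$ depends only on $s$ and $t$. Hence $\ff(\calC)=\sigma(\calC)$ for every proper minor-closed class with $\sigma(\calC)\geq 4$ (Section~\ref{sec:constant}).
\end{enumerate}

So the excluded minor affects only the number of firefighters needed in the first round. For $\sigma(\calC)\in\{2,3\}$ we get $\ff(\calC)\leq 4$, but in general not the exact value. In particular, this paper does not address the planar conjecture.

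A few more firefighters in the later rounds also answer the second question:

\begin{enumerate}
\item[] {\bf C3.} Every $K_{s+1,t}$-minor-free graph $G$ with $n$ vertices has $\rho_{s,9}(G)\geq 1-O(n^{-1/16})$ (Section~\ref{sec:almost}).
\end{enumerate}

For planar graphs this applies with $s=2$. For $K_h$-minor-free graphs with $h\geq 11$ it gives a zero--one law: the worst-case surviving rate tends to $1$ with $h-2$ firefighters, and to $0$ with $h-3$.

\medskip
Our approach has parallels with the one that Biedl and Mondal~\cite{BM24} developed to bound the outerplanarity. They direct edges from each layer to the previous one, locate a separator-node in a tree that organizes the graph, and replace long routes along a \emph{fence} by \emph{detours} towards the root. Here similar directed paths form the firefighters' walls, separator-nodes decide which parts to save, and detours show that a shortest fence cannot catch fire quickly. Walls along breadth-first search (BFS) paths were used for planar firefighting by Floderus et al.~\cite{FLP13} and Gordinowicz~\cite{Gor15}, following Lipton and Tarjan~\cite{LT79}. Minor-free graphs also have separators made of few shortest paths~\cite{AG06}, but the number of paths grows with the excluded minor. We need only four paths at a time. The remaining cost is a constant, and it is paid during a delay that the first $s$ firefighters create.

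\section{Definitions}\label{sec:definitions}

See \cite{Die17} for standard notions. Throughout, $G$ is a simple graph with $n\geq 2$ vertices, and $N(R)$ is the set of vertices outside $R$ that have a neighbour in $R$. A vertex is \emph{saved} if it never burns. By \emph{$(s,f)$ firefighters} we mean $s$ in round 1 and $f$ in each later round. If they can save at most $\mathrm{sn}(v)$ vertices from a fire that starts at $v$, and this is attained, then $\rho_{s,f}(G)=\tfrac{1}{n^2}\sum_v \mathrm{sn}(v)$. We set $\rho_f=\rho_{f,f}$. Adding edges never increases these rates. Since $\rho_{s,f}(G)\geq \tfrac{1}{n}$ for $s\geq 1$, we may always assume that $n$ is large.

We fix $s,t\geq 1$ and assume that $G$ has no $K_{s+1,t}$-minor, hence no $K_{s+t+1}$-minor. Hidden constants depend only on $s$ and $t$. There is a constant $d$ such that every minor of $G$ is $d$-degenerate~\cite{Kos84,Tho84}.

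A \emph{layering} is a partition of the vertices into sets $L_0,L_1,\dots$ such that every edge lies within one layer or joins consecutive layers.

We speak of \emph{nodes} in trees and of \emph{vertices} in $G$. In a tree decomposition $\calT$, node $z$ has \emph{bag} $X_z$, and the sets $X_z\cap X_{z'}$ for adjacent $z,z'$ are the \emph{adhesion sets}. The \emph{torso} $G_z$ is $G[X_z]$ with every adhesion set at $z$ made into a clique. Each component of $\calT-z$ defines a \emph{branch} at $z$, namely the set of vertices that occur in its bags but not in $X_z$.

A graph is \emph{$k$-almost embeddable} if it is a union $G_0\cup G_1\cup\dots\cup G_p$ with $p\leq k$ such that the following holds. The graph $G_0$ is drawn without crossings in a connected surface of Euler genus at most $k$. The \emph{vortices} $G_1,\dots,G_p$ are pairwise disjoint, and they correspond to disjoint closed discs. The disc of $G_i$ meets the drawing only on its boundary, exactly in the vertices $u_1,\dots,u_m$ of $G_0\cap G_i$, in this order. Finally, $G_i$ has a path decomposition $B_1,\dots,B_m$ with $u_j\in B_j$ and $|B_j|\leq k$. We use the \emph{graph minor structure theorem}:

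\begin{theorem}\cite{RS03}\label{thm:RS}
For every $h$ there is a $k$ such that every $K_h$-minor-free graph has a tree decomposition with the following properties. Adhesion sets have size at most $k$, and every torso $G_z$ has a set $A_z$ of at most $k$ vertices (the \emph{apices}) such that $G_z-A_z$ is $k$-almost embeddable.
\end{theorem}

We fix such a $k\geq 1$ for $h=s+t+1$.

\section{Toolbox}\label{sec:toolbox}

This section collects what the proofs of all three results have in common.

\paragraph{Separator-nodes:}
Every tree with non-negative node-weights has a node whose removal leaves components of at most half the total weight~\cite{LT79}. In a tree decomposition, assign each vertex to one node whose bag contains it, and weigh nodes by their number of assigned vertices. This gives a \emph{central} node, at which every branch has at most $\tfrac{n}{2}$ vertices. We also need the standard version with several separator-nodes.

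\begin{observation}\label{obs:tree}
Let $\calT$ be a tree with non-negative node-weights $w(\cdot)$, let $M$ be a set of nodes, and let $0<\eps<1$. There is a set $U\supseteq M$ of at most $2|M|+\tfrac{2}{\eps}$ nodes such that every component of $\calT-U$ has weight at most $\eps w(\calT)$ and at most two edges to $U$.
\end{observation}
\begin{proof}
Root $\calT$. As long as possible, select a deepest node whose remaining subtree has weight above $\eps w(\calT)$, and delete this subtree. Fewer than $\tfrac{1}{\eps}$ nodes are selected. Add $M$ and close the set under least common ancestors, which at most doubles its size. A component now has at most one edge going up to $U$. It also has at most one going down, or else it would contain the least common ancestor of two nodes in $U$.
\qed\end{proof}

\paragraph{Walls:}
All our strategies protect a set $S$ in the first round and then build a \emph{wall} $W$. For a start $v\notin S\cup W$ and $x\in W\setminus S$, let the \emph{deadline} $\tau(x)$ be the length of a shortest path from $v$ to $x$ whose interior avoids $S\cup W$. It is $\infty$ if there is no such path.

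\begin{observation}\label{obs:wall}
Assume that $|S|\leq s$ and that, for all $i\geq 1$, at most $f(i-1)$ vertices have deadline at most $i$. Then $(s,f)$ firefighters can confine the fire to the component of $G-S-W$ that contains $v$.
\end{observation}
\begin{proof}
Protect $S$, and then protect $W\setminus S$ in order of deadlines. Each $x$ has its turn by round $\tau(x)$. As long as no wall vertex burns, the fire cannot reach $x$ before the end of that round.
\qed\end{proof}

\paragraph{Delaying the fire:}
Call $v$ \emph{$r$-shielded} from a set $P$ if $v\notin P$ and some set $S\not\ni v$ of at most $s$ vertices meets every path of length at most $r$ from $v$ to $P$. We call $S$ a \emph{shield}; it may contain vertices of $P$. Protecting $S$ keeps the fire away from $P$ for $r$ rounds. We show that almost all vertices are shielded from any small set. This is in the spirit of uniform quasi-wideness~\cite{NO12}, and it rests on a known counting argument (see e.g.~\cite{OOW19}).

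\begin{numclaim}\label{cl:count}
Let $Z\subseteq V(G)$ and $C_1:=d+t2^d$. A family of disjoint connected sets in $G-Z$, each with at least $s+1$ neighbours in $Z$, has at most $C_1|Z|$ members.
\end{numclaim}
\begin{proof}
Start with the edgeless graph on $Z$ and go through the sets. If a set has two neighbours in $Z$ that are not yet adjacent, use it to add the edge between them. The result is a minor of $G$, so at most $d|Z|$ sets are used. Every other set is adjacent to all vertices of an $(s{+}1)$-clique of this minor. There are at most $2^d|Z|$ such cliques. Each serves fewer than $t$ sets, since $G$ has no $K_{s+1,t}$-minor.
\qed\end{proof}

\begin{lemma}\label{lem:shield}
For every $r\geq 1$ there is a constant $C=C(r,s,t)$ such that, for every $P\subseteq V(G)$, all but at most $C|P|$ vertices are $r$-shielded from $P$.
\end{lemma}
\begin{proof}
Let $X$ be the set of vertices outside $P$ that are not $r$-shielded. We first give each $v\in X$ a small witness. For every set $S\not\ni v$ with $|S|\leq s$, fix a path $\pi(S)$ of length at most $r$ from $v$ to $P$ that avoids $S$. Select $\pi(\emptyset)$. Whenever $\pi(S)$ is selected and $|S|<s$, also select $\pi(S\cup\{x\})$ for all $x\neq v$ on $\pi(S)$. The union $H_v$ of the selected paths has at most $\ell:=(r+1)^{s+1}$ vertices.

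No set $S^*\not\ni v$ of size at most $s$ meets all selected paths. Indeed, if $S\subseteq S^*$ and $S^*$ meets $\pi(S)$, then we can extend $S$ by a vertex of $S^*$ on $\pi(S)$. Starting at $S=\emptyset$ we would reach $S=S^*$, but $\pi(S^*)$ avoids $S^*$. Consequently:
\begin{itemize}
\item[$(*)$] If $P\subseteq Z$ and $v\notin Z$, then the component of $H_v-Z$ that contains $v$ has at least $s+1$ neighbours in $Z$.
\end{itemize}

Define the \emph{load} of a vertex as the number of witnesses that contain it, and set $\Gamma:=2(C_1{+}1)\ell^2(\ell{+}1)$. For each witness, one of the $\ell+1$ intervals $(\Gamma^j,\Gamma^{j+1}]$ with $0\leq j\leq \ell$ contains the load of none of its vertices. Fix a $j$ that works for at least $|X|/(\ell{+}1)$ witnesses. Let $Z$ consist of $P$ and all vertices of load above $\Gamma^{j+1}$, so $|Z|\leq |P|+\ell|X|/\Gamma^{j+1}$.

Outside $Z$, these witnesses have only vertices of load at most $\Gamma^j$. So we can greedily choose at least $|X|/(\ell(\ell{+}1)\Gamma^j)$ of them that are pairwise disjoint outside $Z$. At most $|Z|$ of the chosen $H_v$ have $v\in Z$. By $(*)$ and Claim~\ref{cl:count}, at most $C_1|Z|$ have $v\notin Z$. Hence
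$$\frac{|X|}{\ell(\ell{+}1)\Gamma^j}\;\leq\;(C_1{+}1)|Z|\;\leq\;(C_1{+}1)|P|+\frac{|X|}{2\ell(\ell{+}1)\Gamma^j},$$
and so $|X|\leq 2\ell(\ell{+}1)\Gamma^{\ell}(C_1{+}1)|P|$.
\qed\end{proof}

In particular, walls of constant size can almost always be built in time.

\begin{corollary}\label{cor:small}
Let $W$ be a set of at most $c$ vertices. For all but a number of starts $v$ that depends only on $c,s,t$, the fire can be confined by $(s,1)$ firefighters to the component of $G-W$ that contains $v$.
\end{corollary}
\begin{proof}
If $v$ is $c$-shielded from $W$ and $S$ is a shield, then all deadlines exceed $c$. Apply Observation~\ref{obs:wall}.
\qed\end{proof}

\paragraph{Cells:}
Next we cut an almost embeddable graph into light parts that are each bounded by four paths. The proof combines the tree-cotree technique~\cite{LT79,Epp03} with the idea of placing the vortices in the first layers~\cite{Gro03,DMW17}.

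\begin{lemma}\label{lem:cells}
Let $G'$ be $k$-almost embeddable, with non-negative vertex-weights $w(\cdot)$. Let $\Sigma\subseteq V(G')$ and $0<\eps<1$. For some $\nu=O(|\Sigma|+\tfrac{1}{\eps})$, there are a layering of $G'$ with $\Sigma\subseteq L_0$ and a partition of $V(G')$ into a set $P$ and at most $\nu$ \emph{cells} such that:
\begin{enumerate}
\item $P$ has at most $\nu$ vertices in each layer.
\item Every cell has weight at most $\eps w(G')$, and all its neighbours are in $P$.
\item Apart from $6k$ exceptions, every cell has at most four neighbours in each layer.
\end{enumerate}
\end{lemma}
\begin{proof}
By appending dummy vertices with empty bags, assume that every vortex has $m\geq 3$. Draw the cycle $u_1\dots u_m$ along the boundary of its disc. Inside the disc, join a new vertex (the \emph{hub}) to each $u_j$ by a \emph{spoke}, and call $B_j$ the bag of this spoke. Add further vertices and edges to obtain a triangulation $H$ of the surface; parallel edges are allowed.

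Declare as \emph{roots} all hubs, all vertices of $\Sigma\cap V(G_0)$, and one arbitrary vertex of $H$. Layer $H$ by distance from the set of roots, and put the vertices of $G'$ that are not in $G_0$ into $L_0$. All vortices then lie in $L_0\cup L_1$, so this gives a layering of $G'$. From each non-root of $H$, direct one edge to the previous layer. The directed edges form a spanning forest $F$ of $H$ with at most $k+|\Sigma|+1$ trees.

For $x\in V(G')$, let $\Phi(x)$ consist of the faces of $H$ incident to $x$ (if $x$ is in $G_0$), together with the two faces at each spoke whose bag contains $x$. It has at least two faces. If $x,y$ are adjacent in $G'$, then $\Phi(x)$ and $\Phi(y)$ intersect. The bags containing $x$ are consecutive, so $\Phi(x)$ is connected via edges incident to $x$ and spokes whose bags contain $x$. Move the weight of $x$ to one face of $\Phi(x)$.

Form the dual graph of $H$ using only the edges outside $F$. It is connected since $F$ is a forest, and its maximum degree is at most 3. By Euler's formula, it consists of a spanning tree $\calT$ and at most $2k+|\Sigma|$ further edges. Apply Observation~\ref{obs:tree} to $\calT$, with $M$ the ends of these further edges. This partitions the faces into $O(|\Sigma|+\tfrac{1}{\eps})$ \emph{groups}: the components of $\calT-U$ and the single faces of $U$. Each component $Q$ defines the cell $\{x:\Phi(x)\subseteq Q\}$, which has weight at most $\eps w(G')$. Let $P$ be the set of remaining vertices of $G'$.

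Say that $x$ \emph{straddles} a group $Q$ if $\Phi(x)$ has faces both in $Q$ and outside $Q$. Every vertex of $P$ straddles some group. Every neighbour of the cell of $Q$ straddles $Q$, hence lies in $P$. It remains to locate the vertices that straddle $Q$.

The edges with exactly one incident face in $Q$ form a subgraph $\partial Q$ in which all degrees are even. If $Q$ is a component, then at most two edges of $\partial Q$ are outside $F$. Follow directed edges from their ends until reaching a root, which gives at most four paths. These paths contain all other edges of $\partial Q$, because those edges form a subgraph of $F$ whose odd-degree vertices are among the four ends. Each path has at most one vertex per layer, and only its last edge can be a spoke. So $\partial Q$ has at most six spokes. A vertex that straddles $Q$ lies on one of the paths or in the bag of one of these spokes, which proves~(3). If $Q$ is a single face, the same argument gives six paths and nine spokes. Summing over all groups proves~(1).
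\qed\end{proof}

\paragraph{Pieces and blocks:}
Fix a node $z$ in the decomposition of Theorem~\ref{thm:RS}. The \emph{pieces} at $z$ are the branches at $z$ and the singletons $\{x\}$ with $x\in X_z\setminus A_z$. They partition $V(G)\setminus A_z$. The \emph{socket} of a branch is its adhesion set minus $A_z$, and the socket of $\{x\}$ is $\{x\}$. Sockets are cliques of $G_z-A_z$ of size at most $k$. For any path of $G-A_z$, the vertices on it that lie in $X_z$ form a path of $G_z-A_z$. The first of them lies in the socket of the piece where the path starts.

Given $\Sigma$ and $\eps$, weigh each $x\in X_z\setminus A_z$ by the total size of the pieces whose sockets contain $x$. The total weight is at most $kn$. Apply Lemma~\ref{lem:cells} to $G_z-A_z$ with $\Sigma$ and $\tfrac{\eps}{k}$. The \emph{block} of a cell is the union of all pieces whose sockets meet the cell. A piece in no block is \emph{loose}; its socket is a subset of $P$. The \emph{level} of a piece is the least index of a layer that meets its socket, or $0$ if the socket is empty. Since sockets are cliques, we get:

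\begin{observation}\label{obs:blocks}
Blocks are disjoint and have at most $\eps n$ vertices each. Every neighbour of a block is in $A_z$ or is a neighbour of its cell in $G_z-A_z$. The socket of a piece of level $j$ lies in $L_j\cup L_{j+1}$.
\end{observation}

\section{Saving a Constant Fraction}\label{sec:constant}

We first show that $(s,4)$ firefighters save a constant fraction of $G$. Then we lower four to three for $K_5$-minor-free graphs, and derive the firefighter numbers.

\paragraph{Tame starts:}
Set $r:=7k+5$, take $C$ from Lemma~\ref{lem:shield}, and set $D:=\lceil 4dC\rceil$. At most $2dn/D$ vertices have degree above $D$. So at least $\tfrac{n}{2}$ vertices are $r$-shielded from the set of these vertices; call them \emph{tame}. For a tame vertex $v$ with shield $S$, let $B$ and $B^\circ$ be the balls of radius $r$ and $r-1$ around $v$ in $G-S$. All vertices of $B$ have degree at most $D$, so $|B\cup S|\leq \kappa:=(D{+}1)^r+s$.

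Let $z$ be a central node of the decomposition of Theorem~\ref{thm:RS}. If some branch at $z$ has at least $\tfrac{n}{8\kappa}$ vertices, apply Corollary~\ref{cor:small} to its adhesion set. The branch is then saved for at least $\tfrac{n}{2}-O(1)$ starts, and we are done. So assume that every piece at $z$ has fewer than $\tfrac{n}{8\kappa}$ vertices.

\paragraph{Choosing what to save:}
Fix a tame vertex $v$. Call a piece \emph{dirty} if it meets $B\cup S$, and let $\Sigma$ be the union of the sockets of the dirty pieces, so $|\Sigma|\leq k\kappa$. Define layers, cells and blocks as in Section~\ref{sec:toolbox}, using $\Sigma$ and $\eps=\tfrac{1}{8k\kappa}$. Note that $\nu=O(1)$. Call a block dirty if its cell meets $\Sigma$; every block that contains a dirty piece is dirty. Pieces and blocks that are not dirty are \emph{clean}.

\begin{numclaim}\label{cl:choose}
There are a set $R$ of $\Omega(n)$ vertices, disjoint from $B\cup S$, and a set $W_0$ with $A_z\subseteq W_0\subseteq X_z$ such that:
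\begin{enumerate}
\item Every vertex of $R$ is in $W_0$ or has all its neighbours in $R\cup W_0$.
\item For all $j\geq 0$, at most $4j+r-1$ vertices of $W_0$ lie in $A_z\cup L_0\cup\dots\cup L_j$.
\end{enumerate}
\end{numclaim}
\begin{proof}
The dirty pieces have at most $\tfrac{n}{8}$ vertices in total, and so do the dirty blocks. Also $|A_z|\leq k\leq\tfrac{n}{4}$. So the clean blocks and the clean loose pieces together have at least $\tfrac{n}{2}$ vertices.

Suppose the clean blocks have at least $\tfrac{n}{4}$ vertices. Let $R$ be the largest one, so $|R|\geq\tfrac{n}{4\nu}$. Let $W_0$ consist of $A_z$ and the neighbours of its cell in $G_z-A_z$. Then (1) holds by Observation~\ref{obs:blocks}, and the count in (2) is at most $k+6k+4(j{+}1)=4j+r-1$.

Otherwise the clean loose pieces have at least $\tfrac{n}{4}$ vertices. Those of level $j$ have their sockets in $P\cap(L_j\cup L_{j+1})$, so at most $4^\nu$ different sockets occur among them. For each level $j$, keep only the pieces with one socket $Y_j$, chosen to maximize their total size. Then keep only the levels in one residue class modulo $k$, again maximizing the total size. Let $R$ be the union of the kept pieces, so $|R|\geq n/(4^{\nu+1}k)$. Let $W_0$ be the union of $A_z$ and the kept sockets $Y_j$. Then (1) holds, and the count in (2) is at most $k+k(\tfrac{j}{k}+1)\leq 4j+r-1$.
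\qed\end{proof}

\paragraph{Building the wall:}
The vertices of $B^\circ$ may burn early, so we leave them out and use the wall $W:=W_0\setminus B^\circ$.

\begin{numclaim}\label{cl:build}
If the fire starts at $v$, then $(s,4)$ firefighters can save $R$.
\end{numclaim}
\begin{proof}
We first show that $S\cup W$ separates $v$ from $R$. On a path from $v$ to $R$ in $G-S$, let $y$ be the first vertex in $R$. Since $y\notin B$, neither $y$ nor its predecessor is in $B^\circ$. One of the two is in $W_0$ by Claim~\ref{cl:choose}(1), hence in $W$.

All deadlines are at least $r$ since $W$ avoids $B^\circ$. We show that $\tau(x)\geq r+j$ for $x\in (W\setminus S)\cap L_j$. Take a path that realizes $\tau(x)$, and let $y$ be its last vertex in $B$. Then $y\notin B^\circ$, because either $y=x$ or the successor of $y$ is outside $B\cup S$. So the path needs at least $r$ steps to reach $y$. From $y$ onwards it avoids $B^\circ$. It therefore avoids $A_z$ as well, since $A_z\setminus B^\circ\subseteq W$. The piece that contains $y$ is dirty, so the first vertex of $X_z$ at or after $y$ lies in $\Sigma\subseteq L_0$. From there the path needs at least $j$ steps to reach $L_j$.

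By Claim~\ref{cl:choose}(2), at most $4j+r-1\leq 4(r+j-1)$ vertices have deadline at most $r+j$. So Observation~\ref{obs:wall} applies with $f=4$.
\qed\end{proof}

At least half of all starts are tame, so the two claims prove the first part of {\bf C2}.

\begin{theorem}\label{thm:main}
For all $s,t\geq 1$ there is a $c>0$ such that every $K_{s+1,t}$-minor-free graph $G$ with at least two vertices has $\rho_{s,4}(G)\geq c$.
\end{theorem}

\subsection{Excluding $K_5$}\label{sec:K5}

A $K_5$-minor-free graph has no $K_{4,4}$-minor, so we work with $s=3$ and $t=4$. Four paths are now too many, and we use a shortest cycle as the wall.

\paragraph{Fences and detours:}
Let $H$ be a plane triangulation with non-negative face-weights that sum to $n$. Adapting the term from~\cite{BM24}, a \emph{fence} is a cycle of $H$ with weight at least $\tfrac{n}{20}$ on each side. Let $W$ be a shortest fence, and let $K$ be an open side of $W$ with weight at least $\tfrac{n}{2}$. For a vertex $u$ in $K$ and a vertex $x$ on $W$, write $d_K(u,x)$ for the length of a shortest path from $u$ to $x$ that lies in $K$ except for $x$.

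\begin{lemma}\label{lem:detour}
For every vertex $u$ in $K$ and every $i\geq 1$, at most $\tfrac{5}{2}i+1$ vertices $x$ of $W$ have $d_K(u,x)\leq i$.
\end{lemma}
\begin{proof}
Let there be $c\geq 3$ such vertices. Run a BFS from $u$ in $K$, treating the vertices of $W$ as leaves. The tree paths to the $c$ vertices cut $K$ into $c$ \emph{sectors}, one for each arc of $W$ between two consecutive ones. A \emph{detour} connects two of the $c$ vertices by walking towards $u$ until their tree paths meet. It has length at most $2i$. So a proper union of consecutive sectors whose arcs have total length $a$ is bounded by a cycle of length at most $a+2i$. If this union has weight at least $\tfrac{n}{20}$, then the cycle is a fence, since its other side contains the other side of $W$. In that case
\begin{equation}\label{eq:detour}
|W|\leq a+2i.
\end{equation}

Suppose that one sector has weight at least $\tfrac{n}{20}$. Its arc has length at most $|W|-(c-1)$, so (\ref{eq:detour}) gives $c\leq 2i+1$.

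Otherwise we can greedily form five disjoint unions of consecutive sectors, each of weight at least $\tfrac{n}{20}$ and less than $\tfrac{n}{10}$. One of them has $a\leq\tfrac{1}{5}|W|$, so (\ref{eq:detour}) gives $c\leq |W|\leq\tfrac{5}{2}i$.
\qed\end{proof}

\begin{theorem}\label{thm:K5}
There is a $c>0$ such that every $K_5$-minor-free graph $G$ with at least two vertices has $\rho_3(G)\geq c$.
\end{theorem}
\begin{proof}
We may assume that $G$ is edge-maximal without a $K_5$-minor. By Wagner's theorem~\cite{Wag37}, $G$ is then obtained by pasting plane triangulations and copies of the 8-vertex Wagner graph along edges and triangles. Split the triangulations at their separating triangles. We obtain a tree decomposition in which every bag induces the Wagner graph or a triangulation. In the second case, every adhesion set at the bag lies on a face. Let $z$ be a central node, and define pieces and sockets as before, with no apices.

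If $H:=G[X_z]$ is a triangulation, assign every piece to a face that contains its socket. Weigh each face by the total size of its pieces.

Suppose that $H$ is the Wagner graph or has a face of weight at least $\tfrac{n}{20}$. Then some set of at most eight vertices contains the sockets of branches of total size at least $\tfrac{n}{40}$. Some union of these branches has between $\tfrac{n}{40}$ and $\tfrac{n}{2}$ vertices. By Corollary~\ref{cor:small}, it is saved for at least $\tfrac{n}{2}-O(1)$ starts.

So assume that $H$ is a triangulation and all faces have weight below $\tfrac{n}{20}$. Miller~\cite{Mil86} showed that if no face of a plane triangulation with at most $n$ vertices has more than two thirds of the weight, then some cycle of length $O(\sqrt n)$ has at most two thirds of the weight on each side. Hence a shortest fence $W$ exists and has length $O(\sqrt n)$. Let $K$ be as above. By Lemma~\ref{lem:shield}, at least $\tfrac{n}{2}-O(\sqrt n)$ vertices $v$ are $12$-shielded from $W$ and lie in a piece assigned to a face in $K$. Fix such a $v$ with shield $S$, and let $Y$ be the socket of its piece.

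If $Y\subseteq V(W)$, then the piece is a branch. We protect $S$ and then $Y$, and at most $\tfrac{n}{2}$ vertices burn.

Otherwise choose $u\in Y\setminus V(W)$. It lies in $K$ and is adjacent to the rest of $Y$. So every wall vertex $x$ has $\tau(x)\geq d_K(u,x)-1$, and also $\tau(x)\geq 13$. By Lemma~\ref{lem:detour}, for $i\geq 13$ at most $\tfrac{5}{2}(i{+}1)+1\leq 3(i-1)$ vertices have deadline at most $i$. By Observation~\ref{obs:wall} we can ensure that all burning vertices of $H$ lie in $K$. This saves the pieces assigned to the other side of $W$, which have at least $\tfrac{n}{20}$ vertices.
\qed\end{proof}

\subsection{Tightness}\label{sec:tight}

The upper bounds now meet Observation~\ref{obs:lower}. The next two statements are the second part of {\bf C2}, and {\bf C1}.

\begin{corollary}\label{cor:classes}
Let $\calC$ be a proper minor-closed class with $\sigma(\calC)\geq 1$. Then $\sigma(\calC)\leq\ff(\calC)\leq\max\{\sigma(\calC),4\}$. If $\calC$ has bounded treewidth, then $\ff(\calC)=\sigma(\calC)$.
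\end{corollary}
\begin{proof}
Set $s=\sigma(\calC)$. The class contains $K_{s,t}$ for all $t$, so $\ff(\calC)\geq s$ by Observation~\ref{obs:lower}. It excludes $K_{s+1,t}$ as a minor for some $t$, so Theorem~\ref{thm:main} gives the upper bound. In the case of bounded treewidth, a central node has a bag of constant size. Some union of its branches has between $\tfrac{n}{4}$ and $\tfrac{n}{2}$ vertices, and Corollary~\ref{cor:small} applies.
\qed\end{proof}

\begin{theorem}\label{thm:Kh}
For every $h\geq 3$, the class of $K_h$-minor-free graphs has firefighter number $h-2$.
\end{theorem}
\begin{proof}
The graph $K_{h-2,t}$ has treewidth at most $h-2$, hence no $K_h$-minor. Contracting a matching of $h-2$ edges turns $K_{h-1,h-1}$ into $K_h$. So the class has $\sigma=h-2$. Corollary~\ref{cor:classes} gives the lower bound for all $h$. It also gives the upper bound for $h\geq 6$, and for $h\leq 4$, where the treewidth is at most 2. The case $h=5$ is Theorem~\ref{thm:K5}.
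\qed\end{proof}

\section{Saving Almost Everything}\label{sec:almost}

To prove {\bf C3} we reverse the roles: the wall now encloses the fire, and not the saved set. The fire can then run along each of the four paths in both directions, which costs eight firefighters. The ninth pays for everything else. To keep the walls short enough for Lemma~\ref{lem:shield}, we also cut at small layers, which we choose by Baker's shifting technique~\cite{Bak94}.

\begin{theorem}\label{thm:almost}
Let $G$ be $K_{s+1,t}$-minor-free. For all but $O(n^{15/16})$ starts, $(s,9)$ firefighters can ensure that at most $n^{15/16}$ vertices burn. In particular, $\rho_{s,9}(G)\geq 1-O(n^{-1/16})$.
\end{theorem}
\begin{proof}
Set $\eps:=n^{-1/16}$. Apply Observation~\ref{obs:tree} with $M=\emptyset$ to the tree $\calT$ of Theorem~\ref{thm:RS}, weighted as in Section~\ref{sec:toolbox}. This gives a set $U$ of at most $\tfrac{2}{\eps}$ nodes.

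Fewer than $|U|$ components of $\calT-U$ have two edges to $U$. For each of them, at most $\eps n$ vertices occur only in its bags, and the neighbours of this vertex set lie in two adhesion sets. Corollary~\ref{cor:small} handles all but $O(1)$ of these starts. Every other start is, for some $z\in U$, an apex of $z$ or in a piece at $z$ of size at most $\eps n$. It therefore suffices to fix $z$ and handle all but $O(n^{3/4}/\eps^2)$ starts in such pieces. The total number of exceptions is then $O(n^{3/4}/\eps^3)=O(n^{15/16})$.

Define layers, cells and blocks at $z$ with $\Sigma=\emptyset$ and $\eps$, so $\nu=O(\tfrac{1}{\eps})$. Set $m:=\lceil n^{3/4}\rceil$ and $q:=\lceil n^{1/2}\rceil$. Choose a residue $a$ modulo $m$ uniformly at random. Call $L_j$ a \emph{cut layer} if $j\equiv a$. Call a piece \emph{marginal} if its level is within $q$ of an integer congruent to $a$. In expectation, the cut layers have at most $\tfrac{n}{m}$ vertices and the marginal pieces at most $(2q{+}1)\tfrac{n}{m}$. By Markov's inequality we can fix $a$ so that these numbers are at most $3n^{1/4}$ and $O(n^{3/4})$, respectively.

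A \emph{slab} is the union of a maximal run of consecutive layers that are not cut layers. It has fewer than $m$ layers. Call it \emph{heavy} if the pieces whose sockets meet it have more than $\eps n$ vertices in total. A socket meets at most one slab, so at most $\tfrac{1}{\eps}$ slabs are heavy. Let $P^*$ consist of $A_z$, the cut layers, and the vertices of $P$ in heavy slabs. By Lemma~\ref{lem:cells}(1) we have $|P^*|=O(n^{3/4}/\eps^2)$.

Set $r:=8k+21$. By Lemma~\ref{lem:shield}, all but $O(n^{3/4}/\eps^2)$ vertices are $r$-shielded from $P^*$ and lie in no marginal piece. Let $v$ be such a vertex, with shield $S$, whose piece has level $j$ and size at most $\eps n$. The socket of this piece lies in the slab $J$ that contains $L_j$. The wall $W$ consists of $A_z$, the cut layers, and a set $W_v\subseteq P^*$ chosen as follows:
\begin{itemize}
\item If the socket is empty or $J$ is not heavy, then $W_v=\emptyset$. The fire can reach only the piece of $v$ in the first case, and only pieces whose sockets meet $J$ in the second.
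\item Otherwise, if the piece is loose, then $W_v$ is its socket. The piece is a branch because $v\notin P^*$, and the fire cannot leave it.
\item Otherwise $v$ lies in a block, and $W_v$ consists of the neighbours of its cell (in $G_z-A_z$) that lie in $J$. The fire cannot leave the block.
\end{itemize}
In all cases the component of $G-W$ that contains $v$ has at most $\eps n=n^{15/16}$ vertices.

It remains to count deadlines. All of them exceed $r$, since $W\subseteq P^*$. Since $A_z\subseteq W$, a wall vertex in $L_{j'}$ has deadline at least $|j'-j|-1$. So the wall vertices outside $A_z$ with deadline at most $i$ lie in $2i+3$ consecutive layers, and none of them is in a cut layer unless $i\geq q$. By Lemma~\ref{lem:cells}(3), for $i>r$ the number of vertices in $A_z\cup W_v$ with deadline at most $i$ is at most
$$k+6k+4(2i+3)\;\leq\; 8i+r-9\;\leq\;9(i-1).$$
For $i\geq q$ the cut layers add at most $3n^{1/4}\leq q-r\leq i-r$ vertices, so the total is still at most $9(i-1)$. Observation~\ref{obs:wall} applies with $f=9$.
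\qed\end{proof}

By Observation~\ref{obs:lower}, neither Theorem~\ref{thm:main} nor Theorem~\ref{thm:almost} holds with $s-1$ firefighters in the first round when $t\geq s+1$, no matter which constant number is used later.

\section{Remarks}

Corollary~\ref{cor:classes} leaves a gap when $\sigma(\calC)\in\{2,3\}$ and the treewidth is unbounded. Is $\ff(\calC)=\sigma(\calC)$ in these cases as well? Lemma~\ref{lem:detour} relies on every detour separating the surface, so already the torus seems to need a new idea. We also made no attempt to optimize the saved fraction in Theorem~\ref{thm:main}, and it is very small.

We have no reason to believe that the number nine in Theorem~\ref{thm:almost} is optimal. What is the least $f$ for which $\rho_f(G)=1-o(1)$ holds for planar graphs? By our results and Observation~\ref{obs:lower}, it lies between two and nine.

\begin{thebibliography}{99}
\bibitem{AG06} Abraham, I., Gavoille, C.: Object location using path separators. In: Proc.\ PODC 2006, pp.\ 188--197 (2006)
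\bibitem{Bak94} Baker, B.S.: Approximation algorithms for NP-complete problems on planar graphs. J.\ ACM \textbf{41}, 153--180 (1994)
\bibitem{BM24} Biedl, T., Mondal, D.: Improved outerplanarity bounds for planar graphs. arXiv:2407.04282 (2024)
\bibitem{CCVZ10} Cai, L., Cheng, Y., Verbin, E., Zhou, Y.: Surviving rates of graphs with bounded treewidth for the firefighter problem. SIAM J.\ Discrete Math.\ \textbf{24}, 1322--1335 (2010)
\bibitem{CW09} Cai, L., Wang, W.: The surviving rate of a graph for the firefighter problem. SIAM J.\ Discrete Math.\ \textbf{23}, 1814--1826 (2009)
\bibitem{Die17} Diestel, R.: Graph Theory, 5th edn. Springer (2017)
\bibitem{DMW17} Dujmovi\'c, V., Morin, P., Wood, D.R.: Layered separators in minor-closed graph classes with applications. J.\ Combin.\ Theory Ser.\ B \textbf{127}, 111--147 (2017)
\bibitem{Epp03} Eppstein, D.: Dynamic generators of topologically embedded graphs. In: Proc.\ SODA 2003, pp.\ 599--608 (2003)
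\bibitem{EHMS13} Esperet, L., van den Heuvel, J., Maffray, F., Sipma, F.: Fire containment in planar graphs. J.\ Graph Theory \textbf{73}, 267--279 (2013)
\bibitem{FLP13} Floderus, P., Lingas, A., Persson, M.: Towards more efficient infection and fire fighting. Int.\ J.\ Found.\ Comput.\ Sci.\ \textbf{24}, 3--14 (2013)
\bibitem{Gor15} Gordinowicz, P.: Planar graph is on fire. Theoret.\ Comput.\ Sci.\ \textbf{593}, 160--164 (2015)
\bibitem{Gro03} Grohe, M.: Local tree-width, excluded minors, and approximation algorithms. Combinatorica \textbf{23}, 613--632 (2003)
\bibitem{Har95} Hartnell, B.: Firefighter! An application of domination. Presentation at the 25th Manitoba Conference on Combinatorial Mathematics and Computing (1995)
\bibitem{KWZ12} Kong, J., Wang, W., Zhu, X.: The surviving rate of planar graphs. Theoret.\ Comput.\ Sci.\ \textbf{416}, 65--70 (2012)
\bibitem{Kos84} Kostochka, A.V.: Lower bound of the Hadwiger number of graphs by their average degree. Combinatorica \textbf{4}, 307--316 (1984)
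\bibitem{LT79} Lipton, R.J., Tarjan, R.E.: A separator theorem for planar graphs. SIAM J.\ Appl.\ Math.\ \textbf{36}, 177--189 (1979)
\bibitem{Mil86} Miller, G.L.: Finding small simple cycle separators for 2-connected planar graphs. J.\ Comput.\ Syst.\ Sci.\ \textbf{32}, 265--279 (1986)
\bibitem{NO12} Ne\v{s}et\v{r}il, J., Ossona de Mendez, P.: Sparsity: Graphs, Structures, and Algorithms. Springer (2012)
\bibitem{OOW19} Ossona de Mendez, P., Oum, S., Wood, D.R.: Defective colouring of graphs excluding a subgraph or minor. Combinatorica \textbf{39}, 377--410 (2019)
\bibitem{Pra13} Pra{\l}at, P.: Sparse graphs are not flammable. SIAM J.\ Discrete Math.\ \textbf{27}, 2157--2166 (2013)
\bibitem{RS03} Robertson, N., Seymour, P.D.: Graph minors. XVI. Excluding a non-planar graph. J.\ Combin.\ Theory Ser.\ B \textbf{89}, 43--76 (2003)
\bibitem{Tho84} Thomason, A.: An extremal function for contractions of graphs. Math.\ Proc.\ Cambridge Philos.\ Soc.\ \textbf{95}, 261--265 (1984)
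\bibitem{Wag37} Wagner, K.: \"Uber eine Eigenschaft der ebenen Komplexe. Math.\ Ann.\ \textbf{114}, 570--590 (1937)
\bibitem{WFW10} Wang, W., Finbow, S., Wang, P.: The surviving rate of an infected network. Theoret.\ Comput.\ Sci.\ \textbf{411}, 3651--3660 (2010)
\end{thebibliography}

\end{document}
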